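\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{openproblem}{Open problem}

\newcommand{\Def}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ZO}{\{0,1\}}
\newcommand{\Sc}{\mathcal{S}}
\DeclareMathOperator{\fs}{fs}
\DeclareMathOperator{\spn}{span}

\title{Standard complexes and forbidden submatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anstee, Frankl, F\"uredi, and Pach conjectured that an $m$-rowed $0/1$-matrix with distinct columns that avoids a fixed $k$-rowed submatrix has $O(m^k)$ columns. Using standard complexes of $0/1$-configurations, we prove the bound $O(m^k(\log m)^{1-1/k})$ and thereby show that the conjectured exponent is correct. We prove the conjecture in full for $k=2$, and for every $k$ if no column of the forbidden matrix contains two zeros.
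\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Families of sets that avoid a fixed pattern tend to be small. The prototype is the theorem of Sauer and Shelah~\cite{Sau72,She72}: a $0/1$-matrix with $m$ rows and distinct columns in which no $k$ rows show all $2^k$ patterns has at most $\binom{m}{<k} := \sum_{i<k}\binom{m}{i}$ columns. An extensive theory has grown around patterns that are forbidden in every order of their rows and columns; see~\cite{AS25}. Much less is known when a pattern is forbidden in one order only. The purpose of this paper is to determine the largest possible growth exponent in this ordered setting.

A $0/1$-matrix is \Def{simple} if its columns are distinct. It \Def{avoids} a $0/1$-matrix $F$ if $F$ cannot be obtained from it by deleting rows and columns. We write $\fs(m,F)$ for the maximal number of columns of a simple $m$-rowed matrix that avoids $F$. Throughout, $F$ is a $k\times\ell$ matrix, not necessarily simple, and $m\ge k\ge 1$. Anstee and F\"uredi~\cite{AF86} and Frankl, F\"uredi, and Pach~\cite{FFP87} conjectured that
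\begin{equation}\label{eq:conj}
    \fs(m,F) \ = \ O(m^k) \quad\text{ for every fixed } F .
\end{equation}
The bound $O(m^{2k-1})$ was proved in~\cite{FFP87}, and Anstee~\cite{Ans00} lowered the exponent by an amount depending on $k$ and $\ell$. Anstee and Chen~\cite{AC13} verified~\eqref{eq:conj} for two families of two-rowed matrices with alternating columns. The best general bounds known to us are due to M\'eroueh~\cite{Mer15}, who obtained $m^{2+o(1)}$ for $k=2$ and $m^{5k/3-1+o(1)}$ for $k\ge3$. Our main result is the following.

\begin{theorem}\label{thm:main}
    Let $F$ be a $k\times\ell$ matrix and $L=\lceil\log_2(2\ell\binom mk)\rceil$. Then
    \[
        \fs(m,F) \ \le \ \binom{m}{<k} + k\,2^{k+2}\ell^2\binom mk L^{1-1/k} .
    \]
    In particular, $\fs(m,F)=O(m^k(\log m)^{1-1/k})$ for fixed $F$.
\end{theorem}

If two columns of $F$ consist of ones only, then the matrix of all columns with at most $k$ ones avoids $F$, so that $\fs(m,F)\ge\binom mk$. This settles the question of the exponent.

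\begin{corollary}\label{cor:exponent}
    For every $k\ge1$, the maximum of $\limsup_{m\to\infty}\log\fs(m,F)/\log m$ over all $k$-rowed matrices $F$ is $k$.
\end{corollary}

For two classes of matrices we remove the logarithm and obtain~\eqref{eq:conj} exactly.

\begin{theorem}\label{thm:exact}
    Let $F$ be a $k\times\ell$ matrix.
    \begin{enumerate}
        \item[(i)] If $k=2$, then $\fs(m,F)\le 8\ell m^2$.
        \item[(ii)] If every column of $F$ has at most one zero, or every column has at most one $1$, then $\fs(m,F)\le\binom{m}{<k}+k(k+1)\ell\binom mk$.
    \end{enumerate}
\end{theorem}

We do not prove~\eqref{eq:conj} for general $F$ with $k\ge3$ rows. There the factor $(\log m)^{1-1/k}$ remains.

We use the language of Engstr\"om, Sanyal, and Stump~\cite{ESS19}. They regard the standard monomials of a configuration $V\subseteq\ZO^m$ as a simplicial complex with $|V|$ faces, the \Def{standard complex} of $V$. For the lexicographic order they compute it by splitting $V$ along a coordinate: a face that is needed for both parts is counted twice, once by itself and once multiplied by that coordinate~\cite[Lem.~3.1]{ESS19}. This recurrence goes back to the order shattering of Anstee, R\'onyai, and Sali~\cite{ARS02}, and linear algebra proofs of the Sauer--Shelah theorem go back to Frankl and Pach~\cite{FP83}.

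Our argument resembles this recurrence, but we split along a function that is not a coordinate, namely the indicator of the columns to the right of a given position. The reason this helps is that few monomials have to be counted twice. It suffices to do so for proper subsets of those $k$-sets that are shattered by the block of columns being split.

Section~\ref{sec:standard} collects what we need about standard complexes. In Section~\ref{sec:oldest} we prove Theorem~\ref{thm:exact} by selecting, for each column, a set of $k-1$ rows from which it can be recovered. Section~\ref{sec:schedules} first derives a bound with a factor $\log m$ from a short recurrence and then refines the argument to prove Theorem~\ref{thm:main}.

\section{Standard complexes and shattered sets}\label{sec:standard}

For $\sigma\subseteq[m]:=\{1,\dots,m\}$ let $\x^\sigma=\prod_{i\in\sigma}x_i$. Fix a term order on $\R[x_1,\dots,x_m]$ and let $V\subseteq\ZO^m$. A monomial is \Def{standard} if it is not the leading monomial of a polynomial vanishing on $V$. The standard monomials form a basis of the space $\R^V$ of functions on $V$. They are closed under taking divisors, and they are squarefree because $x_i^2-x_i$ vanishes on $V$. Hence
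\[
    \Sc(V) \ := \ \{\sigma\subseteq[m] : \x^\sigma\text{ is standard}\}
\]
is a simplicial complex with $|V|$ faces; see~\cite[Prop.~2.2]{ESS19}.

A \Def{pattern} on $\sigma$ is an element of $\ZO^\sigma$, and $V$ \Def{shatters} $\sigma$ if every pattern on $\sigma$ is the restriction $v|_\sigma$ of some $v\in V$. Subsets of shattered sets are shattered. The following is well known; see~\cite{ARS02}.

\begin{proposition}\label{prop:shatter}
    Every face of $\Sc(V)$ is shattered by $V$.
\end{proposition}
\begin{proof}
    If the pattern $\pi$ on $\sigma$ does not occur in $V$, then $\prod_{i\in\sigma}(x_i-1+\pi_i)$ vanishes on $V$ and has leading monomial $\x^\sigma$.
\end{proof}

We use this in a local form, which involves no variables outside $\sigma$.

\begin{corollary}\label{cor:reduce}
    Let $V\subseteq\ZO^m$ and $\sigma\subseteq[m]$. As a function on $V$, the monomial $\x^\sigma$ is a linear combination of monomials $\x^\tau$ such that $\tau\subseteq\sigma$ and $V$ shatters $\tau$.
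\end{corollary}
\begin{proof}
    Let $W\subseteq\ZO^\sigma$ be the projection of $V$. Expand $\x^\sigma$ in the basis of $\R^W$ given by $\Sc(W)$ and apply Proposition~\ref{prop:shatter} to $W$.
\end{proof}

\section{Oldest patterns, lex order, and exact bounds}\label{sec:oldest}

Let $v_1,\dots,v_N$ be the columns of a simple $m$-rowed matrix that avoids $F$. We give this sequence an artificial past by listing all vectors of $\ZO^m$, in any order, as $v_0,v_{-1},\dots,v_{1-2^m}$. Patterns on a $k$-set $S\subseteq[m]$ are identified with elements of $\ZO^k$ by reading $S$ in increasing order.

Fix a set $P\subseteq\ZO^k$ with $|P|\ge2$ that contains all columns of $F$. For $j\ge1$, the \Def{last occurrence} of $\pi\in P$ on $S$ at time $j$ is the largest $i\le j$ with $v_i|_S=\pi$. The \Def{oldest pattern} $o_j(S)\in P$ is the pattern whose last occurrence is smallest. Note that $o_j(S)\ne v_j|_S$.

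The next lemma adapts the usual analysis of the least-recently-used rule for paging, due to Sleator and Tarjan~\cite{ST85}. Amortized arguments for forbidden submatrices were used before in~\cite{AC13}.

\begin{lemma}\label{lem:oldest}
    For every $k$-set $S$ there are fewer than $|P|\ell$ indices $j\in\{2,\dots,N\}$ with $o_j(S)\ne o_{j-1}(S)$.
\end{lemma}
\begin{proof}
    Such an index satisfies $v_j|_S=o_{j-1}(S)$. Let $j_1<\dots<j_{|P|}$ be such indices. We claim that every pattern of $P$ occurs on $S$ at some index in $[j_1,j_{|P|}]$. This is clear if the patterns $v_{j_r}|_S$ are distinct. Otherwise $v_{j_r}|_S=v_{j_s}|_S=\pi$ for some $r<s$. Then $\pi$ is the oldest pattern at time $j_s-1$ although it occurs at $j_r$, and so all other patterns of $P$ occur between $j_r$ and $j_s$.

    Thus $|P|\ell$ such indices would give $\ell$ disjoint intervals, each showing all of $P$ on $S$. Picking the $r$-th column of $F$ from the $r$-th interval would produce $F$.
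\end{proof}

For a $(k-1)$-set $T$, let $O_j(T):=\big(o_j(T\cup\{a\})\big)_{a\notin T}$.

\begin{corollary}\label{cor:states}
    For fixed $T$ and $j=1,\dots,N$, the tuple $O_j(T)$ takes at most $1+(m-k+1)(|P|\ell-1)$ values.
\end{corollary}

It remains to find for each $j$ a set $T$ such that $v_j$ can be read off from $O_j(T)$. The \Def{history} of a function $f$ on $\ZO^m$ at time $j$ is the sequence $(f(v_{j-1}),f(v_{j-2}),\dots,f(v_{1-2^m}))$. Thanks to the artificial past, distinct functions have distinct histories. We compare histories lexicographically.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
    (i) Take $P=\ZO^2$ and fix $j$. For $a\in[m]$, let $f_a(w)=1$ if $w$ differs from $v_j$ in row $a$, and $f_a(w)=0$ otherwise. Let $c$ be the row for which $f_c$ has the largest history at time $j$.

    Let $a\ne c$. The functions $f_a$ and $f_c$ disagree exactly on the vectors that differ from $v_j$ in one of the rows $a,c$ but not in the other. By the choice of $c$, the most recent such vector differs from $v_j$ in row $c$. So the pattern on $\{a,c\}$ that differs from $v_j$ only in row $c$ is not the oldest. Neither is $v_j|_{\{a,c\}}$. Consequently, $o_j(\{a,c\})$ differs from $v_j$ in row $a$.

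    It follows that $v_j$ is determined by $c$, its entry in row $c$, and $O_j(\{c\})$. The columns are distinct, so Corollary~\ref{cor:states} gives $N\le 2m\big(1+(m-1)(4\ell-1)\big)\le8\ell m^2$.

    (ii) After exchanging zeros and ones if necessary, we may take for $P$ the $k+1$ patterns with at most one zero. Suppose that the support $A$ of $v_j$ has at least $k-1$ elements. Among the $(k-1)$-subsets of $A$, let $T$ be the one for which $\x^T$ has the smallest history at time $j$. Let $a\notin T$ and $S=T\cup\{a\}$. For $c\in S$, write $\pi_c$ for the pattern on $S$ whose only zero is in row $c$. We claim that
    \[
        a\in A \quad\Longleftrightarrow\quad o_j(S)=\pi_a .
    \]
    If $a\notin A$, then $v_j|_S=\pi_a$, which is not the oldest pattern. If $a\in A$, then $v_j|_S$ is the all-ones pattern, which therefore is not the oldest. For $c\in T$, the set $T'=S\setminus\{c\}$ is another $(k-1)$-subset of $A$. The monomials $\x^T$ and $\x^{T'}$ disagree exactly at the vectors with pattern $\pi_a$, where $\x^T=1$, and at those with pattern $\pi_c$, where $\x^T=0$. By the choice of $T$, the pattern $\pi_c$ has occurred more recently than $\pi_a$. This proves the claim.

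    Hence $v_j$ is determined by $T$ and $O_j(T)$. Adding the columns with fewer than $k-1$ ones and using $(m-k+1)\binom{m}{k-1}=k\binom mk$, we obtain
    \[
        N \ \le \ \binom{m}{<k-1}+\binom{m}{k-1}\big(1+(m-k+1)(k+1)\ell\big) \ = \ \binom{m}{<k}+k(k+1)\ell\binom mk . \qedhere
    \]
\end{proof}

\section{Standard complexes along a sequence of columns}\label{sec:schedules}

We now turn to arbitrary $F$. All that we use about a matrix avoiding $F$ is that no $k$-set is shattered by many disjoint intervals of columns. This reduction underlies the earlier general bounds as well~\cite{FFP87,Ans00,Mer15}. We record it in the following form.

\begin{definition}
    A \Def{$k$-schedule} of \Def{length} $b$ on $[m]$ is a sequence
    \[
        V_0,\ S_1,\ V_1,\ S_2,\ \dots,\ S_b,\ V_b
    \]
    of pairwise disjoint, possibly empty sets $V_i\subseteq\ZO^m$ and $k$-sets $S_i\subseteq[m]$ with the following property: for all $p\le q$, every $k$-set shattered by $V_p\cup\dots\cup V_q$ is among $S_{p+1},\dots,S_q$. Its \Def{configuration} is $V=V_0\cup\dots\cup V_b$. Its \Def{multiplicity} is the maximal number of times that a $k$-set appears in it.
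\end{definition}

\begin{lemma}\label{lem:schedule}
    The columns of a simple $m$-rowed matrix avoiding $F$ are the configuration of a $k$-schedule of multiplicity at most $2\ell-2$, and hence of length at most $(2\ell-2)\binom mk$.
\end{lemma}
\begin{proof}
    For a $k$-set $S$, divide the columns from left to right into runs, each as long as possible without shattering $S$. Any two consecutive runs together shatter $S$. If there were $2\ell$ runs, we would have $\ell$ disjoint intervals that shatter $S$, and we could pick the $r$-th column of $F$ from the $r$-th interval. So there are at most $2\ell-1$ runs.

    Insert the symbol $S$ between consecutive runs. Do this for all $S$, ordering symbols in the same gap arbitrarily. Let $S_1,\dots,S_b$ be the resulting list of symbols, and let $V_0,\dots,V_b$ be the sets of columns before, between, and after them. If $S$ is not among $S_{p+1},\dots,S_q$, then $V_p\cup\dots\cup V_q$ lies in a single run for $S$.
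\end{proof}

For $b=0$, Proposition~\ref{prop:shatter} gives $|V|\le\binom{m}{<k}$. One might hope that every symbol $S_i$ accounts for at most one further point, but this is not the case.

\begin{example}\label{ex:cube}
    The sequence
    \[
        \{000,100,010,001\},\ \{1,2\},\ \{110\},\ \{1,3\},\ \{101\},\ \{2,3\},\ \{011,111\}
    \]
    is a $2$-schedule on $[3]$: each pair misses the pattern $11$ before its symbol and the pattern $00$ after it. The configuration has $8>\binom{3}{<2}+3$ points. The excess is the face $\{1,2,3\}$ of the standard complex.
\end{example}

Call a subset of $[m]$ \Def{small} if it has fewer than $k$ elements. For an integer interval $J=[p,q]\subseteq[0,b]$, let
\[
    V_J:=V_p\cup\dots\cup V_q \qquad\text{and}\qquad B(J):=\{p+1,\dots,q\} .
\]
A \Def{clique} of $J$ is a set $\sigma$ with $|\sigma|\ge k$ all of whose $k$-subsets are of the form $S_i$ with $i\in B(J)$. By the definition of a schedule,
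\begin{equation}\label{eq:clique}
    \text{every set shattered by } V_J \text{ is small or a clique of } J .
\end{equation}

We halve $[0,b]$ repeatedly until only singletons remain, and call the intervals that arise \Def{nodes}. An inner node $J=[p,q]$ has children $J'=[p,c-1]$ and $J''=[c,q]$ for an index $c=c(J)$, and
\[
    B(J) \ = \ B(J')\sqcup\{c(J)\}\sqcup B(J'') .
\]
The inner nodes lie on $\lambda:=\lceil\log_2(b+1)\rceil$ levels. The sets $B(J)$ belonging to one level are pairwise disjoint.

\subsection{A logarithmic bound}

Our first estimate already implies Corollary~\ref{cor:exponent}, and together with Lemma~\ref{lem:schedule} it gives $\fs(m,F)=O_k(\ell m^k\log(\ell m))$.

\begin{theorem}[Simple version]\label{thm:simple}
    The configuration of a $k$-schedule of length $b$ on $[m]$ satisfies
    \[
        |V| \ \le \ \binom{m}{<k}+2^{k+1}b\lambda .
    \]
\end{theorem}
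\begin{proof}
    Let $\Gamma_J$ be the simplicial complex consisting of the cliques of $J$ and their subsets. Every small face of $\Gamma_J$ lies in some $S_i$ with $i\in B(J)$. So $\Gamma_J$ has at most $2^k|B(J)|$ small faces. Let $g(J)$ be the dimension of the space of functions on $V_J$ spanned by the monomials $\x^\sigma$ with $\sigma\in\Gamma_J$. If $J$ is a singleton, then $\Gamma_J$ has no faces and $g(J)=0$.

    Let $J$ be an inner node and $\sigma\in\Gamma_J$. By Corollary~\ref{cor:reduce} and~\eqref{eq:clique}, the restriction of $\x^\sigma$ to $V_{J'}$ is a combination of monomials indexed by cliques of $J'$ and by small faces of $\Gamma_J$. The same holds for $J''$. A function on $V_J$ is determined by its two restrictions, and therefore
    \[
        g(J) \ \le \ g(J')+g(J'')+2^{k+1}|B(J)| .
    \]
    Summing over all inner nodes gives $g([0,b])\le2^{k+1}b\lambda$.

    By Proposition~\ref{prop:shatter} and~\eqref{eq:clique}, each of the $|V|$ faces of $\Sc(V)$ is small or a clique of $[0,b]$. Standard monomials are linearly independent on $V$, so at most $g([0,b])$ faces are cliques.
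\end{proof}

\subsection{A sublogarithmic bound}

The recurrence above pays for all small faces of $\Gamma_J$ at every node. This is wasteful when the symbols contained in a clique all lie in one child, since that clique need not be split at $J$. Avoiding this cost leads to the following.

\begin{theorem}[General version]\label{thm:general}
    Consider a $k$-schedule on $[m]$ of length $b$ and multiplicity at most $t$. For every real $\rho\ge1$, its configuration satisfies
    \[
        |V| \ \le \ \binom{m}{<k}+k\,2^{k-1}b\left(\frac{\lambda}{\rho}+2t\rho^{k-1}\right).
    \]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    By Lemma~\ref{lem:schedule} we may take $t=2\ell-2$ and assume $b+1\le2\ell\binom mk$, so that $\lambda\le L$. For $\rho=L^{1/k}$, the bracket in Theorem~\ref{thm:general} is at most $(2t+1)L^{1-1/k}\le4\ell L^{1-1/k}$.
\end{proof}

In view of Lemma~\ref{lem:schedule}, a positive answer to the following question would complete the proof of~\eqref{eq:conj}.

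\begin{openproblem}
    Fix $k\ge3$ and $t$. Does the configuration of every $k$-schedule on $[m]$ of multiplicity at most $t$ have $O(m^k)$ points?
\end{openproblem}

\subsection{Proof of Theorem~\ref{thm:general}}

We construct a spanning set of $\R^V$ and then estimate its size. For $0\le i\le b+1$, let $e_i\in\R^V$ be the indicator function of $V_i\cup\dots\cup V_b$. Thus $e_0=1$ and $e_{b+1}=0$, and for $I=[p,q]$ the indicator function of $V_I$ is $\mathbf 1_I=e_p-e_{q+1}$.

For $\sigma\subseteq[m]$ let $B_\sigma:=\{i : S_i\subseteq\sigma\}$. We say that $\sigma$ \Def{branches} at an inner node $J$ if $B_\sigma\cap B(J)$ is contained neither in $B(J')$ nor in $B(J'')$. If $\sigma$ branches at $J$, then so does every superset of $\sigma$. A pair $(\tau,J)$ is \Def{marked} if $\tau$ is a small subset of a clique of $J$ that branches at $J$. Let
\[
    U \ := \ \spn\Big(\{\x^\tau : \tau\text{ small}\}\ \cup\ \{\x^\tau e_{c(J)} : (\tau,J)\text{ marked}\}\Big) \ \subseteq \ \R^V .
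\]

\begin{lemma}\label{lem:span}
    Let $J$ be a node, let $I=[p,q]$ be an interval with $J\subseteq I\subseteq[0,b]$, and let $\sigma\subseteq[m]$ satisfy $B_\sigma\cap B(I)\subseteq B(J)$. Then
    \[
        \x^\sigma\mathbf 1_I \ \in \ U+\spn\{\x^\tau e_p,\ \x^\tau e_{q+1} : \tau\subseteq\sigma\text{ small}\} .
    \]
\end{lemma}
\begin{proof}
    We use induction on $|J|$. The hypothesis on $\sigma$ passes to its subsets. By Corollary~\ref{cor:reduce}, applied to $V_I$, we may therefore assume that $V_I$ shatters $\sigma$. If $\sigma$ is small, the claim follows from $\mathbf 1_I=e_p-e_{q+1}$. Otherwise $\sigma$ is a clique of $I$ by~\eqref{eq:clique}, and hence a clique of $J$ by the hypothesis. In particular $B(J)\ne\varnothing$, so $J$ is an inner node.

    If $\sigma$ does not branch at $J$, then $B_\sigma\cap B(I)$ is contained in $B(J')$ or in $B(J'')$. The claim then follows by induction, applied to that child and the same interval $I$.

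    If $\sigma$ branches at $J$, let $c=c(J)$, $I'=[p,c-1]$, and $I''=[c,q]$. Then $J'\subseteq I'$ and
    \[
        B_\sigma\cap B(I') \ \subseteq \ B(J)\cap B(I') \ = \ B(J') ,
    \]
    and likewise for $J''$ and $I''$. By induction, $\x^\sigma\mathbf 1_I=\x^\sigma\mathbf 1_{I'}+\x^\sigma\mathbf 1_{I''}$ lies in the sum of $U$ and the span of the functions $\x^\tau e_p$, $\x^\tau e_c$, and $\x^\tau e_{q+1}$ for small $\tau\subseteq\sigma$. For these $\tau$ the pair $(\tau,J)$ is marked, so $\x^\tau e_c\in U$.
\end{proof}

\begin{corollary}\label{cor:marked}
    There are at least $|V|-\binom{m}{<k}$ marked pairs.
\end{corollary}
\begin{proof}
    Lemma~\ref{lem:span} with $I=J=[0,b]$ shows that $U$ contains $\x^\sigma$ for every $\sigma$, and in particular for all faces of $\Sc(V)$. Hence $\dim U=|V|$.
\end{proof}

\begin{lemma}\label{lem:branch}
    A set $\sigma$ branches at no more than $2|B_\sigma|$ nodes.
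\end{lemma}
\begin{proof}
    Distinct inner nodes have distinct indices $c(J)$, so at most $|B_\sigma|$ nodes satisfy $c(J)\in B_\sigma$. Let $J$ be any other node at which $\sigma$ branches. Then $B_\sigma$ meets both $B(J')$ and $B(J'')$, and
    \[
        \max(B_\sigma\cap B(J')) \qquad\text{and}\qquad \min(B_\sigma\cap B(J''))
    \]
    are consecutive elements of $B_\sigma$. They determine $J$ as the smallest node for which $B(J)$ contains both. So there are at most $|B_\sigma|$ such nodes.
\end{proof}

\begin{proposition}\label{prop:count}
    The number of marked pairs $(T,J)$ with $|T|=k-1$ is at most
    \[
        kb\left(\frac\lambda\rho+2t\rho^{k-1}\right).
    \]
\end{proposition}
\begin{proof}
    For a $(k-1)$-set $T$ and a node $J$, let
    \[
        d_J(T) \ := \ |\{i\in B(J) : T\subset S_i\}| .
    \]
    Every $S_i$ has $k$ subsets of size $k-1$, so $\sum_T d_J(T)=k|B(J)|$. Thus each level contains at most $kb/\rho$ pairs $(T,J)$ with $d_J(T)>\rho$. Altogether there are at most $kb\lambda/\rho$ such pairs.

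    To count the remaining marked pairs, fix $T$. Every node $J$ with $d_J(T)\le\rho$ lies in a unique inclusion-maximal node $K$ with this property, and these maximal nodes are pairwise disjoint. Fix one of them, put $\delta=d_K(T)\le\rho$, and let
    \[
        Y \ := \ T\ \cup\ \bigcup\{S_i : i\in B(K),\ T\subset S_i\} .
    \]
    Then $|Y|\le k-1+\delta$. Suppose that $(T,J)$ is marked and $J\subseteq K$, and let $\sigma\supset T$ be a clique of $J$ that branches at $J$. For every $a\in\sigma\setminus T$, the set $T\cup\{a\}$ equals $S_i$ for some $i\in B(J)\subseteq B(K)$. Hence $\sigma\subseteq Y$, and so $Y$ branches at $J$. By Lemma~\ref{lem:branch}, the number of such nodes $J$ is at most
    \[
        2|B_Y| \ \le \ 2t\binom{k-1+\delta}{k} \ \le \ 2t\delta^k \ \le \ 2t\rho^{k-1}d_K(T) .
    \]
    For fixed $T$ the sets $B(K)$ are pairwise disjoint. So the sum of $d_K(T)$ over all $T$ and their maximal nodes $K$ is at most $kb$, and this gives the second term.
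\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
    Cliques have at least $k$ elements. So if $(\tau,J)$ is marked, then $\tau\subseteq T$ for some marked pair $(T,J)$ with $|T|=k-1$. The number of marked pairs is therefore at most $2^{k-1}$ times the bound in Proposition~\ref{prop:count}. Now apply Corollary~\ref{cor:marked}.
\end{proof}

\begin{thebibliography}{ARS02}

\bibitem[AC13]{AC13}
R.~P. Anstee and R.~Chen.
Forbidden submatrices: some new bounds and constructions.
\emph{Electron. J. Combin.}, 20(1):P5, 2013.

\bibitem[AF86]{AF86}
R.~P. Anstee and Z.~F\"uredi.
Forbidden submatrices.
\emph{Discrete Math.}, 62:225--243, 1986.

\bibitem[Ans00]{Ans00}
R.~P. Anstee.
On a conjecture concerning forbidden submatrices.
\emph{J. Combin. Math. Combin. Comput.}, 32:185--192, 2000.

\bibitem[ARS02]{ARS02}
R.~P. Anstee, L.~R\'onyai, and A.~Sali.
Shattering news.
\emph{Graphs Combin.}, 18(1):59--73, 2002.

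\bibitem[AS25]{AS25}
R.~P. Anstee and A.~Sali.
A survey of forbidden configuration results.
\emph{Electron. J. Combin.}, DS20, 2025.

\bibitem[ESS19]{ESS19}
A.~Engstr\"om, R.~Sanyal, and C.~Stump.
Standard complexes of matroids and lattice paths.
arXiv preprint, November 2019.

\bibitem[FFP87]{FFP87}
P.~Frankl, Z.~F\"uredi, and J.~Pach.
Bounding one-way differences.
\emph{Graphs Combin.}, 3:341--347, 1987.

\bibitem[FP83]{FP83}
P.~Frankl and J.~Pach.
On the number of sets in a null $t$-design.
\emph{European J. Combin.}, 4:21--23, 1983.

\bibitem[M\'er15]{Mer15}
A.~M\'eroueh.
On forbidden submatrices.
arXiv preprint, 2015.

\bibitem[Sau72]{Sau72}
N.~Sauer.
On the density of families of sets.
\emph{J. Combin. Theory Ser. A}, 13:145--147, 1972.

\bibitem[She72]{She72}
S.~Shelah.
A combinatorial problem; stability and order for models and theories in infinitary languages.
\emph{Pacific J. Math.}, 41:247--261, 1972.

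\bibitem[ST85]{ST85}
D.~D. Sleator and R.~E. Tarjan.
Amortized efficiency of list update and paging rules.
\emph{Comm. ACM}, 28(2):202--208, 1985.

\end{thebibliography}

\end{document}
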